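# A unique self-adjoint metric for non-Hermitian and non-$PT$-symmetric Hamiltonian systems

Claude

*Autonomous unpublished manuscript*

**Abstract**

Li, Miao and Xue quantized an oscillator with imaginary linear terms by means of a metric $\eta_+=PV$, and extended it to noncommutative phase space up to second order. Their method requires the Hamiltonian to be diagonalized. We remove this requirement. For Hamiltonians with compact resolvent that obey either of two growth conditions, we prove that every metric is essentially self-adjoint on the span of the eigenstates, even when these are not a basis. A metric exists exactly when the spectrum is real and has no Jordan blocks. In the $P$-pseudo-Hermitian case $PV$ then defines a unique self-adjoint operator $e^{-Q}$ with $PQ=-QP$, which proves a conjecture of Bagarello and Kuzhel for this class. The result applies to non-$PT$-symmetric anharmonic oscillators, to the imaginary cubic oscillator, and to the Bender–Boettcher family on its Stokes contour for every exponent greater than two. On noncommutative phase space it applies, to all orders, to every elliptic quadratic Hamiltonian with real semisimple spectrum and to a family of interacting Hamiltonians.

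## 1 Introduction

A non-Hermitian Hamiltonian can describe a closed quantum system when there is a positive operator $\eta$, the metric, such that [2, 3]

$$H=\eta^{-1}H^\dagger\eta .\tag{1}$$

For $PT$-symmetric Hamiltonians [4] the metric is built from the operator $C$ of Bender, Brody and Jones [5]. Li, Miao and Xue [1] gave a parallel construction for the non-$PT$-symmetric Hamiltonian

$$H=\tfrac12\sum_{j=1,2}(p_j^2+x_j^2)+i\{A(x_1+x_2)+B(p_1+p_2)\}.\tag{2}$$

They took $V=(-1)^{N_1+N_2}$ and $\eta_+=PV$, and obtained ladder operators that are adjoint to each other with respect to $\eta_+$. They repeated the construction up to second order in the noncommutative parameters. In each case the Hamiltonian had to be solved first.

Solvable models are now well understood. Bagarello and Fring [6] diagonalized a close relative of eq. (2) exactly when only the coordinates fail to commute, and general quadratic Hamiltonians are treated in [7, 8]. For anharmonic oscillators, the reality of the spectrum is due to Dorey, Dunning and Tateo [9] and to Shin [10]. Simplicity of the levels and alternation of their $PT$ norms are due to Trinh [11], and were recently extended by Ramond [12]. However, the eigenstates of the cubic oscillator, although complete, are not a basis, and no metric is both bounded and boundedly invertible [13, 14].

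This leaves a difficulty. The formula $\eta_+=PV$ defines an operator only on finite sums of eigenstates. That operator may have many self-adjoint extensions, and there may be no extension $e^{-Q}$ with $PQ=-QP$ for which the eigenstates span the physical Hilbert space [15, 16]. For the cubic oscillator, formal perturbation theory produces infinitely many $C$ operators [15, 17]. Bagarello and Kuzhel [18] proved uniqueness when the eigenstates form a Schauder basis. They conjectured that a suitable $Q$ exists whenever $PT$ symmetry is unbroken; in their terminology, the eigenstates should form a sequence of the first type. The physical examples in [16, 18] are explicit similarity transforms of Hermitian operators. We know of no proof for the cubic oscillator.

Here we prove existence and uniqueness without a basis and without solving the Hamiltonian. The proof starts from a sign observation of [18]: a vector obstructing self-adjointness has a nonpositive expectation value in every spectral projection. We show that this is incompatible with Lidskii's summation method [19], and also, through Landau's theorem, with analyticity of $e^{-tH}$. The conclusion is related to half-range completeness in Krein spaces [20], but it needs no indefinite metric or antilinear symmetry.

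Section 2 contains the general theorem. Section 3 applies it to anharmonic systems and section 4 to noncommutative phase space. Section 5 concludes, and the longer verifications are placed in the appendices.

## 2 The method for systems without a basis of eigenstates

Let $H$ be a closed, densely defined operator with compact resolvent. Inner products are linear in the second argument. We write $\lambda_k$ for the distinct eigenvalues, $\Pi_k$ for their Riesz projections, and $\mathcal D$ for the linear span of the ranges of the $\Pi_k$. The spectrum is *semisimple* if $H\Pi_k=\lambda_k\Pi_k$ for all $k$.

We first give eq. (1) a precise meaning. A *metric* is a positive, injective, self-adjoint operator $\eta$, possibly unbounded, whose domain is invariant under $(H-z)^{-1}$ and which satisfies

$$\eta\,(H-z)^{-1}f=(H^\dagger-z)^{-1}\eta f,\qquad f\in D(\eta),\tag{3}$$

for all $z$ outside the spectra of $H$ and $H^\dagger$.

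We assume one of the following conditions, if necessary after adding a real constant to $H$.

**(I)** There are $\Theta\in(0,\pi)$ and $q>0$ with $2\Theta q<\pi$ such that $\|(H-z)^{-1}\|\le C/(1+|z|)$ for $z=0$ and for $|\arg z|\ge\Theta$, and the singular values of $H^{-1}$ are $q$-summable.

**(II)** $H$ is m-sectorial, $\mathcal D$ is dense, and $\sum_k e^{-\tau\,{\rm Re}\lambda_k}\|\Pi_k\|<\infty$ for some $\tau>0$.

Condition (I) holds in particular if $H$ is m-accretive and its resolvent has $q$-summable singular values for some $q<1$. One takes $\Theta$ slightly larger than $\pi/2$.

The two conditions are used only in the following lemma, which is proved in Appendix A.

**Lemma.** *Suppose that (I) or (II) holds and that the spectrum is real and semisimple. If $\langle f|\Pi_kf\rangle\le0$ for every $k$, then $f=0$.*

Given a real semisimple spectrum, choose a basis in each eigenspace. Call these vectors $\varphi_n$ and their eigenvalues $E_n$. The dual eigenvectors $\psi_n$ of $H^\dagger$ are defined by

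$$\Pi_k=\sum_{E_n=\lambda_k}|\varphi_n\rangle\langle\psi_n|,\qquad\langle\psi_m|\varphi_n\rangle=\delta_{mn}.\tag{4}$$

**Theorem.** *Let $H$ satisfy (I) or (II).*

*(a) $H$ has a metric if and only if its spectrum is real and semisimple. The "only if" part needs neither condition.*

*Suppose now that the spectrum is real and semisimple.*

*(b) For every choice of the $\varphi_n$, the operator $\eta_0:\varphi_n\mapsto\psi_n$ is essentially self-adjoint on $\mathcal D$. Its closure $\eta$ is the only metric that makes the $\varphi_n$ orthonormal. Every metric arises in this way.*

*(c) The vectors $e_n=\eta^{1/2}\varphi_n$ form an orthonormal basis. The self-adjoint operator $h=\sum_nE_n|e_n\rangle\langle e_n|$ satisfies $\eta^{1/2}(H-z)^{-1}=(h-z)^{-1}\eta^{1/2}$ on $D(\eta^{1/2})$. Moreover,*

$$\langle f_1|f_2\rangle=\sum_n\langle f_1|\varphi_n\rangle\langle\psi_n|f_2\rangle\tag{5}$$

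*whenever both sequences of coefficients are square-summable.*

*(d) Let $PHP=H^\dagger$ for a self-adjoint involution $P$. Then the $\varphi_n$ can be chosen so that $\langle\varphi_m|P\varphi_n\rangle=\sigma_n\delta_{mn}$ with $\sigma_n=\pm1$. Put $V\varphi_n=\sigma_n\varphi_n$. The closure $\eta_+$ of $PV$ is a metric, and*

$$\eta_+=e^{-Q},\qquad Q=Q^\dagger,\qquad PQP=-Q.\tag{6}$$

*If $\langle\cdot|P\cdot\rangle$ is definite on each eigenspace, as it is for a simple spectrum, no other metric satisfies eq. (6).*

*Proof.* Suppose first that $\eta$ is a metric. Integrate eq. (3) around $\lambda_k$. Since $\eta$ is closed, $\Pi_k$ maps $D(\eta)$ into itself. Since $D(\eta)$ is dense and $\Pi_k$ has finite rank, ${\rm Ran}\,\Pi_k\subset D(\eta)$. For real $z$, eq. (3) says that $(H-z)^{-1}$ is Hermitian on this finite-dimensional space with respect to the inner product $\langle\cdot|\eta\,\cdot\rangle$. Hence $\lambda_k$ is real and semisimple. The same integration then gives $\eta\Pi_k=\Pi_k^\dagger\eta$ on $D(\eta)$. If the $\varphi_n$ are $\eta$-orthonormal, it follows that $\eta\varphi_n=\psi_n$, so $\eta$ extends $\eta_0$.

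Conversely, let the spectrum be real and semisimple. A vector orthogonal to all $\varphi_n$, or to all $\psi_n$, has $\langle f|\Pi_kf\rangle=0$ for every $k$. By the lemma, both families are complete. Thus $\eta_0$ is densely defined with dense range, and it is positive by eq. (4). If $f$ is orthogonal to $(\eta_0+1)\mathcal D$, then $\langle\psi_n|f\rangle=-\langle\varphi_n|f\rangle$, and therefore

$$\langle f|\Pi_kf\rangle=-\sum_{E_n=\lambda_k}|\langle\varphi_n|f\rangle|^2\le0 .\tag{7}$$

The lemma gives $f=0$. So $\eta_0$ is essentially self-adjoint, and its closure $\eta$ is positive and injective. Eq. (3) holds on $\mathcal D$ and extends to $D(\eta)$ by closure. This proves (a) and (b).

For (c), the $e_n$ are orthonormal by eq. (4). The space $\mathcal D$ is a core for $\eta$, hence for $\eta^{1/2}$, and $\eta^{1/2}$ has dense range. So the $e_n$ are complete. The resolvent identity holds on $\mathcal D$ and extends by closure.

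Let $\langle\psi_n|f_2\rangle$ be square-summable and put $v=\sum_n\langle\psi_n|f_2\rangle e_n$. Then $\langle\eta u|f_2\rangle=\langle\eta^{1/2}u|v\rangle$ for $u\in\mathcal D$, hence for all $u\in D(\eta)$. As $\eta^{1/2}D(\eta)$ is a core for $\eta^{1/2}$, we obtain $f_2\in D(\eta^{1/2})$ and $\eta^{1/2}f_2=v$. The same argument for $\eta^{-1}$, with core $\eta\mathcal D$, gives $\eta^{-1/2}f_1=\sum_n\langle\varphi_n|f_1\rangle e_n$. Parseval's identity now yields eq. (5).

For (d), we have $P\Pi_kP=\Pi_k^\dagger$. The eigenspaces are therefore mutually $P$-orthogonal, and $\langle\cdot|P\cdot\rangle$ is nondegenerate on each of them. This allows the stated choice of the $\varphi_n$, for which $\psi_n=\sigma_nP\varphi_n$. Hence $\eta_0=PV$ and $P\eta_0P=\eta_0^{-1}$. Taking closures gives $P\eta_+P=\eta_+^{-1}$, which is eq. (6).

Finally, let $\eta$ be any metric satisfying eq. (6). Then $P\eta$ maps each eigenspace to itself and squares to one there. If $P\eta f=\pm f\ne0$, then $\pm\langle f|Pf\rangle=\langle f|\eta f\rangle>0$. On a definite eigenspace this forces $P\eta=V$, and (b) gives $\eta=\eta_+$. ∎

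The existence of *some* self-adjoint extension of $\eta_0$ is known for complete biorthogonal systems [18]. The new statement is that there is only one, and eq. (6) is a consequence. Since $\varphi_n=e^{Q/2}e_n$, parts (c) and (d) establish the conjecture of [18] under (I) or (II).

The ingredients required in [1] now follow. Complete $D(\eta_+^{1/2})$ in the norm $\|\eta_+^{1/2}f\|$. In this space the $\varphi_n$ are an orthonormal basis, and the time evolution is unitarily equivalent to $e^{-iht}$. For a simple spectrum $E_0<E_1<\cdots$, define $a\varphi_n=\sqrt n\,\varphi_{n-1}$. Then $a^\dagger\psi_n=\sqrt{n+1}\,\psi_{n+1}$, and on $\mathcal D$

$$a^\ddagger\equiv\eta_+^{-1}a^\dagger\eta_+,\qquad[a,a^\ddagger]=1,\qquad N\equiv a^\ddagger a,\qquad N\varphi_n=n\varphi_n .\tag{8}$$

## 3 Anharmonic non-Hermitian and non-$PT$-symmetric systems

We add an anharmonic term to one mode of eq. (2):

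$$H=\tfrac12(p^2+\nu x^2)+i(Ax+Bp)+igx^m .\tag{9}$$

Here $A$ and $B$ are real, $\nu\ge0$, $g>0$, and $m\ge3$ is odd. For $B\ne0$ this Hamiltonian is not $PT$-symmetric. We consider two cases.

1. $m=3$ and $\alpha\equiv(2g)^{-3/5}\big(2A+\nu^2/(6g)\big)>\alpha_*\equiv-5\cdot3^{1/5}\,7^{4/5}\,2^{-18/5}$. This includes all $A\ge0$.
2. $m$ is any odd integer $\ge3$, and $\nu=A=0$.

The operator $\frac12p^2+igx^m$ is m-accretive on $D(p^2)\cap D(x^m)$, and its adjoint has the same domain [21, 12]. The other terms of eq. (9) have relative bound zero. Thus $H$ is closed on this domain and $PHP=H^\dagger$, where $P$ is parity. It is m-accretive because ${\rm Re}\langle u|Hu\rangle=\frac12(\|pu\|^2+\nu\|xu\|^2)$.

By the closed graph theorem, $(p^2+|x|^m)(H+1)^{-1}$ is bounded. The singular values of $(H+1)^{-1}$ are therefore $O(n^{-2m/(m+2)})$. They are $q$-summable for every $q>\frac12+\frac1m$, and so for some $q<1$. Condition (I) holds.

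In Appendix B we deduce from [10–12] that in both cases the eigenvalues $E_0<E_1<\cdots$ are real and algebraically simple, and that the eigenstates can be normalized by

$$\langle\varphi_l|P\varphi_n\rangle=(-1)^n\delta_{ln}.\tag{10}$$

The theorem now shows that the metric has the same form as for the harmonic model:

$$\eta_+=\overline{P(-1)^N}=e^{-Q},\tag{11}$$

where the bar denotes the closure. It is the only metric that satisfies eq. (6). For two uncoupled modes, the tensor product of the operators $P(-1)^N$ is again essentially self-adjoint.

Eq. (5) becomes

$$\langle f_1|f_2\rangle=\sum_n(-1)^n\langle f_1|\varphi_n\rangle\langle P\varphi_n|f_2\rangle .\tag{12}$$

This is a rigorous form of the completeness relation used in [5]. Also, the density of $(\eta_0+1)\mathcal D$ means that the even parts of $\varphi_0,\varphi_2,\dots$ are complete among even functions, and the odd parts of $\varphi_1,\varphi_3,\dots$ among odd functions.

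The choice $m=3$, $A=B=0$ gives the cubic oscillators of [13, 14, 17]. Their $C$ operator thus exists and is unique, and $H$ is related to a self-adjoint Hamiltonian on $L^2(\mathbb R)$ as in part (c). The formal solutions of [17] cannot give a second metric satisfying eq. (6). There is no conflict with [13, 14], because $Q$ is unbounded.

The method also covers the Bender–Boettcher Hamiltonians [4]

$$H_\Gamma=-\frac{d^2}{dy^2}-(iy)^m,\qquad m>2\ \text{real}.\tag{13}$$

We place them on the contour $\Gamma$ through the centres of their Stokes wedges:

$$y=xU(x),\quad x\in\mathbb R,\qquad U=e^{-i\gamma\,{\rm sgn}\,x},\qquad\gamma=\frac{\pi(m-2)}{2(m+2)} .$$

Operators on such contours were studied in [22]. Appendix C shows that $H_\Gamma$ satisfies (I) on $L^2(\mathbb R,dx)$ for every $m>2$, and that $JH_\Gamma J=H_\Gamma^\dagger$ with $J=PU$. The form $\langle\cdot|J\cdot\rangle$ is the usual $PT$ inner product along $\Gamma$. Eqs. (10)–(12) and the uniqueness statement hold with $J$ in place of $P$. The case $m=4$ is the $-y^4$ oscillator. For $2<m\le3$ the same conclusions hold on the real line.

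## 4 Noncommutative extension

Let $\hat\xi=(\hat\xi_1,\dots,\hat\xi_{2d})$ be Hermitian operators with $[\hat\xi_j,\hat\xi_k]=i\Omega_{jk}$, where $\Omega$ is real, antisymmetric and invertible. We realize them as real linear combinations of canonical operators on $L^2(\mathbb R^d)$. Consider

$$\hat H=\tfrac12\hat\xi^{\,T}M\hat\xi+\ell^{\,T}\hat\xi,\tag{14}$$

where $M$ is complex symmetric with ${\rm Re}\,M>0$, and $\ell$ is complex. No symmetry is assumed. Appendix D proves that $\hat H$ has a metric if and only if

$$iM\Omega\ \text{ is diagonalizable with real eigenvalues, and }\ \ell^{\,T}M^{-1}\ell\in\mathbb R .\tag{15}$$

In that case (II) holds, so all metrics of $\hat H$ are described by parts (b) and (c). If $\pm\omega_j$, with $\omega_j>0$, are the eigenvalues of $iM\Omega$, the levels are

$$E_n=\sum_{j=1}^d\omega_j\big(n_j+\tfrac12\big)-\tfrac12\ell^{\,T}M^{-1}\ell .\tag{16}$$

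For $\ell=0$ this spectrum goes back to [7], and the role of diagonalizability to [8].

The noncommutative model of [1] has $\hat\xi=(\hat x_1,\hat x_2,\hat p_1,\hat p_2)$ with

$$[\hat x_1,\hat x_2]=i\theta,\qquad[\hat p_1,\hat p_2]=i\tilde\theta,\qquad[\hat x_j,\hat p_k]=i\delta_{jk}.$$

Here $M=1$ and $\ell=is$, with $s=(A,A,B,B)$. Condition (15) holds whenever $\theta\tilde\theta\ne1$. From $\omega_+^2+\omega_-^2=2+\theta^2+\tilde\theta^2$ and $\omega_+\omega_-=|1-\theta\tilde\theta|$ we find the frequencies of the Hermitian problem (cf. [23]),

$$\omega_\pm=\Big|\sqrt{1+\tfrac14(\theta-\tilde\theta)^2}\pm\tfrac12(\theta+\tilde\theta)\Big| .\tag{17}$$

The constant in eq. (16) is $A^2+B^2$. Expanding eq. (17) to second order reproduces the levels in [1].

The metric is also exact. Let $\chi_n$ be the Fock states of $h_0=\frac12\hat\xi^{\,2}$, which have parity $(-1)^{n_++n_-}$, and put $Q=-2(\Omega^{-1}s)^T\hat\xi$. Then $e^{Q/2}\hat\xi e^{-Q/2}=\hat\xi+is$, so the eigenstates are $\varphi_n=e^{Q/2}\chi_n$. Since $PQP=-Q$, we have $V=(-1)^{N_++N_-}$ and $PV\varphi_n=e^{-Q}\varphi_n$. By essential self-adjointness,

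$$\eta_+=\exp\big(2(\Omega^{-1}s)^T\hat\xi\big).\tag{18}$$

At $\theta=\tilde\theta=0$ this is the operator $\Lambda^\dagger\Lambda$ that [1] presents as a second metric. The two metrics of that paper therefore coincide.

We now couple the modes of this model by an interaction that is not quadratic:

$$\hat H_W=\hat H+W,\qquad W=\int e^{i\kappa\cdot\hat\xi}\,d\mu(\kappa).\tag{19}$$

Here $\mu$ is a finite real signed measure of compact support on $\mathbb R^4$. An example is $W=c_1\cos(\kappa\cdot\hat\xi)+ic_2\sin(\kappa\cdot\hat\xi)$ with real $c_1,c_2$. One has $P\hat H_WP=\hat H_W^\dagger$. Suppose that

$$\omega_\pm=r_\pm\delta\ \text{ with odd positive integers }r_\pm,\qquad\int e^{\kappa\cdot s}\,d|\mu|(\kappa)<\frac\delta2 .\tag{20}$$

The first condition holds on a dense set of $(\theta,\tilde\theta)$, because $\omega_+/\omega_-$ is continuous and nowhere locally constant. Odd frequency ratios were used to protect real spectra by Caliceti, Graffi and Sjöstrand [24].

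Appendix E shows that $\hat H_W$ satisfies (I), has a real semisimple spectrum, and has $P$-definite eigenspaces. Hence $\overline{PV}$ is the unique metric of the form (6) for this coupled, noncommutative system. No diagonalization or expansion in $\theta,\tilde\theta$ is needed.

## 5 Conclusion

The construction $\eta_+=PV$ does not depend on solvability. Under condition (I) or (II), a real semisimple spectrum is enough for $PV$ to determine one self-adjoint metric. It also determines a self-adjoint Hamiltonian with the same spectrum and a physical Hilbert space spanned by the eigenstates. This covers the model of [1] to all orders, its anharmonic and interacting extensions described above, and the standard $PT$-symmetric oscillators.

The result has limits. Completeness of the eigenstates alone is insufficient, as the abstract examples of [15, 16] show. We have not settled eq. (13) on the real line for $3<m<4$, so the conjecture of [18] is proved in that range only on the contour $\Gamma$. For the anharmonic and interacting models, $Q$ is defined through the eigenstates, and we give no closed expression for it in terms of $x$ and $p$.

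## Appendix A  Verification of the lemma

**Condition (I).** All $\lambda_k$ are positive. Choose $q<q'<\beta<\pi/(2\Theta)$. We use a standard consequence of Carleman's inequality and the minimum modulus theorem [19, 25]. If $K$ has $q$-summable singular values, there are radii $R_j\to\infty$ such that $\|(1-zK)^{-1}\|\le\exp(R_j^{q'})$ for $|z|=R_j$. We take $K=H^{-1}$.

Let $\mathcal C$ be the positively oriented boundary of the sector $|\arg z|<\Theta$. For $t>0$ put

$$T_t=\frac1{2\pi i}\int_{\mathcal C}e^{-(tz)^\beta}(z-H)^{-1}dz .$$

In the sector, $|e^{-(tz)^\beta}|\le\exp(-t^\beta|z|^\beta\cos\beta\Theta)$ with $\cos\beta\Theta>0$. Since $\beta>q'$, the integrals over the arcs $|z|=R_j$ tend to zero. The residue theorem gives

$$\langle f|T_tf\rangle=\lim_{j\to\infty}\sum_{\lambda_k<R_j}e^{-(t\lambda_k)^\beta}\langle f|\Pi_kf\rangle\le0 .\tag{21}$$

It remains to show that $T_t\to1$ strongly as $t\to0$. Let $\rho(w)=e^{-w^\beta}-(1+w)^{-1}$. Closing the contour to the left for the rational term, and substituting $w=tz$, we find

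$$T_t=(1+tH)^{-1}+\frac1{2\pi i}\int_{\mathcal C}\frac{\rho(w)}{w}\;w(w-tH)^{-1}dw .$$

By the resolvent bound and the density of $D(H)$, both $(1+tH)^{-1}$ and $w(w-tH)^{-1}$ are uniformly bounded and tend strongly to $1$. The function $\rho(w)/w$ is integrable on $\mathcal C$, and its integral vanishes by Cauchy's theorem. Dominated convergence gives $T_t\to1$, and eq. (21) gives $\|f\|^2\le0$.

**Condition (II).** We may assume that all $\lambda_k>0$. The function $\Phi(t)=-\langle f|e^{-tH}f\rangle$ is holomorphic in a sector around $t>0$, and it tends to $-\|f\|^2$ as $t\to0^+$. For $t\ge\tau$ the series $\sum_ke^{-t\lambda_k}\Pi_k$ converges in norm. It equals $e^{-tH}$ on $\mathcal D$, hence everywhere. So for $t\ge\tau$,

$$\Phi(t)=\sum_kc_ke^{-t\lambda_k},\qquad c_k=-\langle f|\Pi_kf\rangle\ge0 .$$

Landau's theorem [26] states that a Dirichlet series with nonnegative coefficients is singular at the real point of its line of convergence. Since $\Phi$ is holomorphic at every $t>0$, the series converges to $\Phi$ for all $t>0$. Thus $\Phi(t)\ge0$, and letting $t\to0$ gives $f=0$.

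## Appendix B  Verification of eq. (10)

We use the following published results.

- The spectrum of $-\partial_x^2+i(x^3+\alpha x)$ on $L^2(\mathbb R)$ is positive and algebraically simple for $\alpha>\alpha_*$ [12, Theorem 1.6]. The case $\alpha\ge0$ goes back to [10, 11].
- The same holds for $-\partial_x^2+ix^m$ for every odd $m\ge3$ ([10] and [12, Theorem 1.1]).

The sign argument below is Trinh's [11]. We write it so that it also applies on $\Gamma$, with $\gamma=0$ standing for the real line.

The substitution $\varphi=e^{Bx}u$ turns $H\varphi=E\varphi$ into

$$-u''+\mathcal Uu=\mathcal Eu,\qquad\mathcal U=\nu y^2+2iAy+2igy^m,\qquad\mathcal E=2E-B^2 .$$

By Sibuya's theorem [27] there is a nonzero solution $u_+(y,\mathcal E)$, entire in $\mathcal E$, that decays faster than any exponential in the Stokes sector containing the right half of the contour. Every independent solution grows faster than any exponential there. The factor $e^{Bx}$ therefore does not affect the boundary conditions.

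Put $u_-(y,\mathcal E)=\overline{u_+(-\bar y,\bar{\mathcal E})}$. The eigenvalues are geometrically simple, and they are the zeros of the Wronskian $\mathcal W(\mathcal E)=u_-'u_+-u_-u_+'$.

With a dot denoting $\partial_{\mathcal E}$, the differential equation gives

$$(u_-'\dot u_+-u_-\dot u_+')'=u_-u_+,\qquad(\dot u_-'u_+-\dot u_-u_+')'=-u_-u_+ .$$

Integrate these over the right and left halves of the contour, respectively. At a real eigenvalue, with $\varphi=e^{Bx}u_+$, we obtain

$$\dot{\mathcal W}=-\int u_-u_+\,dy=-\langle\varphi|P\varphi\rangle .\tag{22}$$

As $P\varphi$ spans the eigenspace of $H^\dagger$, a Jordan chain exists exactly when $\langle\varphi|P\varphi\rangle=0$. So a real eigenvalue is algebraically simple exactly when it is a simple zero of $\mathcal W$.

In case 1, the translation $y\to y+i\nu/(6g)$ removes the quadratic term and adds a real constant to $\mathcal U$. A real dilation then reduces the potential to $i(y^3+\alpha y)$. In case 2 a dilation suffices. These changes preserve the Stokes sectors and the reflection $y\to-\bar y$, and they multiply the Wronskian by a constant. By the results quoted above, all zeros of $\mathcal W$ are real and simple.

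For real $\mathcal E$, set $v(r)=u_+(re^{-i\gamma})$. Integration by parts gives

$$\mathcal W=-2\,{\rm Re}\big(\overline{u_+(0)}\,u_+'(0)\big)=2\,{\rm Re}\int_0^\infty\!\big[e^{i\gamma}|v'|^2+e^{-i\gamma}(\mathcal U-\mathcal E)|v|^2\big]dr .\tag{23}$$

Thus $\mathcal W$ is real, and it is positive for $\mathcal E\le0$. At its successive zeros, $\dot{\mathcal W}$ has the signs $-,+,-,\dots$. Eq. (22) and the $P$-orthogonality of the eigenspaces now give eq. (10).

## Appendix C  Derivation of the results for eq. (13)

Let $S$ be the m-sectorial operator of the form

$$\mathfrak s[u]=\int e^{i\gamma\,{\rm sgn}\,x}\big(|u'|^2+|x|^m|u|^2\big)dx$$

on the form domain of $T=p^2+|x|^m$. We define $H_\Gamma=U^\dagger S$. Because $dy=U\,dx$, this is eq. (13), with $u$ and $du/dy$ continuous at the origin. From $PUP=U^\dagger$ and $PSP=S^\dagger$ it follows that $J=PU$ is a self-adjoint involution and that $JH_\Gamma J=H_\Gamma^\dagger$.

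**Condition (I).** Let $-z=|z|e^{i\phi}$ with $|\phi|\le\pi-2\gamma-\epsilon$. The terms of $\mathfrak s[u]-z\langle u|Uu\rangle$ have phases $\pm\gamma$ and $\phi\pm\gamma$. These all lie within $(\pi-\epsilon)/2$ of $\phi/2$. Hence

$${\rm Re}\,e^{-i\phi/2}\big(\mathfrak s[u]-z\langle u|Uu\rangle\big)\ge\sin(\epsilon/2)\big(\|T^{1/2}u\|^2+|z|\,\|u\|^2\big).$$

Since $H_\Gamma-z=U^\dagger(S-zU)$, the Lax–Milgram lemma gives the resolvent bound with $\Theta=2\gamma+\epsilon$. It also shows that $T^{1/2}S^{-1}T^{1/2}$ is bounded. So $H_\Gamma^{-1}=S^{-1}U$ has $q$-summable singular values for every $q>\frac12+\frac1m$. Finally,

$$4\gamma\Big(\frac12+\frac1m\Big)=\frac{m-2}{m}\,\pi<\pi ,$$

so $\epsilon$ and $q$ can be chosen with $2\Theta q<\pi$.

**The spectrum.** We recall the argument of [9, 11]. With $w=iy$, the eigenvalue equation reads $u_{ww}=(w^m+E)u$. Sibuya's theorem, stated for real $m>2$ in [28], gives a solution

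$$Y(w,E)\sim w^{-m/4}\exp\Big(-\frac{2}{m+2}\,w^{(m+2)/2}\Big),\qquad|\arg w|<\frac{3\pi}{m+2}.$$

The function $F(E)=Y(0,E)$ is entire of order $\frac12+\frac1m<1$. It has infinitely many zeros, all negative.

Put $\varpi=e^{2\pi i/(m+2)}$ and $u_\pm=\varpi^{\mp m/4}Y(\varpi^{\mp1}w,\varpi^{\pm2}E)$. These two solutions have the same leading growth as $w\to+\infty$, so $u_+-u_-=D(E)Y$. The Wronskian of $u_-$ and $Y$ never vanishes. Hence $D$ is entire and has the same zeros as $\mathcal W$, with multiplicity. At $w=0$,

$$D(E)F(E)=G(E)-\overline{G(\bar E)},\qquad G(E)=\varpi^{-m/4}F(\varpi^2E).$$

The zeros $\mu_j$ of $G$ lie on the ray $\arg E=2\gamma$, in the upper half-plane. By Hadamard's theorem, $G(E)=G(0)\prod_j(1-E/\mu_j)$. Therefore $|G(E)|\ne|G(\bar E)|$ for nonreal $E$. On the real axis,

$$\frac{d}{dE}\arg G=\sum_j\frac{{\rm Im}\,\mu_j}{|E-\mu_j|^2}>0 .$$

So all zeros of $\mathcal W$ are real and simple. Eqs. (22) and (23) apply with $B=0$, $\mathcal U=e^{2i\gamma}r^m$ and $J$ in place of $P$. They give eq. (10).

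For $2<m<3$ on the real line, the potential has real part $|x|^m\cos\frac{\pi(m-2)}2$. The quadratic form defines an m-accretive operator with the same singular value estimate, so (I) holds. The real half-axes lie in the same Stokes sectors as the halves of $\Gamma$, so $\mathcal W$ is unchanged, and Appendix B applies with $\gamma=0$. The case $m=3$ is contained in eq. (9).

## Appendix D  Derivation of eqs. (15) and (16)

Because ${\rm Re}\,M>0$, the form of $\hat H$ is closed and sectorial on the form domain of the harmonic oscillator. So $\hat H$ is m-sectorial with compact resolvent. Put $Z=\hat\xi+M^{-1}\ell$ and $E_*=-\frac12\ell^TM^{-1}\ell$, so that $\hat H=\frac12Z^TMZ+E_*$. For $Z(u)=u^TZ$ we have

$$[\hat H,Z(u)]=Z(Lu),\qquad L=iM\Omega,\qquad[Z(u),Z(v)]=iu^T\Omega v .$$

The flow $e^{tL}$ preserves $u^T\Omega v$. Along this flow, the real quantity $\mathcal K(u)=[Z(u),Z(u)^\dagger]=-iu^\dagger\Omega u$ satisfies

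$$\frac{d\mathcal K}{dt}=-2(\Omega u)^\dagger({\rm Re}\,M)(\Omega u)<0\qquad(u\ne0).$$

Hence $L$ has no eigenvalue on the imaginary axis. Moreover, $\mathcal K$ is positive on the stable subspace of the flow and negative on the unstable one. Both subspaces are isotropic for $u^T\Omega v$, so each has dimension $d$.

Choose dual bases of these subspaces, and call the corresponding operators $a_j$ (stable) and $b_j$ (unstable). Then $[a_j,b_k]=\delta_{jk}$, all other commutators vanish, and

$$\hat H=\sum_{j,k}K_{jk}b_ja_k+\tfrac12{\rm tr}K+E_* .$$

Here $L$ is similar to $K\oplus(-K^T)$, and the eigenvalues of $K$ have positive real part.

Since $\mathcal K>0$ on the span of the $a_j$, no nonzero element of this span is a function of $x$ alone. The span thus has a basis $p_j-(Rx)_j-c_j$. Commutativity makes $R$ symmetric, and $\mathcal K>0$ gives ${\rm Im}\,R>0$. The $a_j$ therefore annihilate the Gaussian $\varphi_0=\exp\big(\frac i2x^TRx+ic^Tx\big)$. In the same way, the $b_j^\dagger$ annihilate a Gaussian $\psi_0$. In multi-index notation, put

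$$\varphi_n=b^n\varphi_0/\sqrt{n!},\qquad\psi_n=(a^\dagger)^n\psi_0/\sqrt{n!}.$$

By normal ordering, each family spans all polynomial multiples of its Gaussian, and so it is complete. Completeness forces $\langle\psi_0|\varphi_0\rangle\ne0$. After normalization the two families are biorthonormal.

The vector $\varphi_0$ has eigenvalue $E_0=\frac12{\rm tr}K+E_*$. On the span of the $b_j\varphi_0$, the Hamiltonian acts as $E_0+K$. A real semisimple spectrum therefore requires $K$ to be diagonalizable with real eigenvalues, and then $E_*$ must be real. This is condition (15).

Conversely, under (15) we may take $K={\rm diag}(\omega_j)$. The $\varphi_n$ are then eigenvectors with the eigenvalues (16). Since they are complete, there are no further eigenvalues and no Jordan blocks.

It remains to verify (II); see [29] for related estimates. The generating function $\sum_nw^n\varphi_n/\sqrt{n!}$ equals $\varphi_0(x)\exp(w^TR'x+\wp(w))$, with a constant matrix $R'$ and a polynomial $\wp$ of degree at most two. Its $L^2$ norm is at most $Ce^{C|w|^2}$. Cauchy's estimate on the torus $|w_j|=\sqrt{n_j}$, together with $n_j!\le n_j^{n_j}$, gives $\|\varphi_n\|\le Ce^{C|n|}$. The same bound holds for $\psi_n$. Since all $\omega_j>0$, the series $\sum_ne^{-\tau E_n}\|\varphi_n\|\|\psi_n\|$ converges for large $\tau$. This is (II).

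## Appendix E  Verification of the properties of eq. (19)

The difference $\hat H_W-h_0$ has $h_0$-bound zero. For any $\Theta>0$, a Neumann series therefore gives the resolvent bound in (I) once a large constant is added. The eigenvalues of $h_0$ grow like $n^{1/2}$, so we may take $q=3$ and $\Theta<\pi/6$.

For the spectrum we use the deformation method of Aguilar and Combes [30]. Consider

$$H(\zeta)=\tfrac12\big(\hat\xi+(i+\zeta)s\big)^2+A^2+B^2+\int e^{i\kappa\cdot\hat\xi}e^{i\zeta\kappa\cdot s}d\mu(\kappa).$$

This is an entire family on the fixed domain $D(h_0)$, with compact resolvent and $H(0)=\hat H_W$. Real shifts of $\zeta$ are implemented by unitary translations. By analytic perturbation theory, the eigenvalues do not depend on $\zeta$ and the Riesz projections $\Pi_k(\zeta)$ are entire. For imaginary $\zeta$ we have $PH(\zeta)P=H(\zeta)^\dagger$.

At $\zeta=-i$ the operator is $h_0+W'$ plus a real constant, with $\|W'\|<\delta/2$ by eq. (20). Since $r_\pm$ are odd, the parity of $\chi_n$ is $(-1)^{r_+n_++r_-n_-}$. Even and odd levels of $h_0$ are therefore at least $\delta$ apart.

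Suppose that $(h_0+W')\varphi=E\varphi$ with $\varphi\neq0$ and $\langle\varphi|P\varphi\rangle=0$. Then the even and odd parts of $\varphi$ have equal norms. Let $d_+$ and $d_-$ be the distances from $E$ to the even and odd levels, so that $d_++d_-\ge\delta$. We find

$$\|W'\varphi\|^2=\|(h_0-E)\varphi\|^2\ge\tfrac12(d_+^2+d_-^2)\|\varphi\|^2\ge\tfrac14\delta^2\|\varphi\|^2,$$

which is a contradiction. A nonreal eigenvalue, a Jordan chain, or an indefinite eigenspace would each produce such a $\varphi$. So the spectrum of $H(-i)$ is real and semisimple, with $P$-definite eigenspaces.

The entire function $(H(\zeta)-\lambda_k)\Pi_k(\zeta)$ thus vanishes on the line ${\rm Im}\,\zeta=-1$, and hence everywhere. Along the imaginary axis, $\langle\cdot|P\cdot\rangle$ is nondegenerate on the continuously varying space ${\rm Ran}\,\Pi_k(\zeta)$, so its signature is constant. Setting $\zeta=0$ gives the stated properties of $\hat H_W$.
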